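\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{mathrsfs}
\usepackage{thmtools,thm-restate}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[style=definition]{definition}
\declaretheorem[style=definition,numberwithin=section]{example}
\declaretheorem[style=remark,numbered=no]{remark}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Valuations and invariant pencils]{Valuations and invariant pencils: \\ a short proof of the Lesieutre--Litt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

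\begin{document}

\begin{abstract}
Let \(\phi\) be an automorphism of a smooth projective variety \(X\), and let \(D\) be a prime divisor that meets its iterates in a set which is not Zariski dense in \(D\). Lesieutre and Litt proved that \((X,\phi)\) then has an equivariant rational fibration to a curve, and that the iterates of \(D\) become disjoint on an equivariant blow-up. Their proof rests on a dynamical Mordell--Lang theorem for non-reduced schemes.

We give a short proof that needs neither \(p\)-adic analysis nor any control of intersection multiplicities. The fibration comes from a pigeonhole argument with valuations, which is valid in every characteristic. It is not necessary to replace \(\phi\) by an iterate.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The purpose of this note is to give a direct proof of the main theorem of Lesieutre and Litt \cite{LL} on the orbit of a divisor under an automorphism. If an automorphism permutes the members of a pencil, and \(D\) is a member with infinite orbit, then \(D\) meets its iterates only in the base locus. The theorem is a converse to this observation. It is the tool used in \cite{LL} to show that certain blow-ups do not affect the finiteness of an automorphism group.

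The original proof first makes the iterates of \(D\) disjoint and then finds the pencil. Its difficulty lies in the first step, where the tangencies between infinitely many divisors have to be controlled. We work in the opposite order. The pencil can be read off from the function field, and resolving it separates all of the iterates at once.

The note is arranged as follows. Section~\ref{examples} explains the idea for surfaces. Section~\ref{monomials} contains a lemma on valuations, which takes the place of dynamical Mordell--Lang. In Section~\ref{functions} we use it to find a rational function that is constant on infinitely many iterates of \(D\), and in Section~\ref{separation} we deduce the theorems.

We now state the results. The ground field \(k\) is algebraically closed, and varieties are integral. Given an automorphism \(\phi : X \to X\) and a prime divisor \(D \subset X\), put
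\[
D_n = \phi^n(D) \quad (n \in \Z), \qquad V(D) = \bigcup_{n \neq 0} D \cap D_n .
\]

\begin{restatable}[{Lesieutre--Litt \cite[Theorem 1.4]{LL}}]{theorem}{thmmain}
\label{main}
Assume that \(k\) has characteristic zero. Let \(\phi\) be an automorphism of a smooth projective variety \(X\), and let \(D \subset X\) be a prime divisor such that \(V(D)\) is not Zariski dense in \(D\). Then there is a projective birational morphism \(\pi : Y \to X\) with the following properties, where \(\tilde D\) denotes the strict transform of \(D\):
\begin{enumerate}
\item \(Y\) is smooth;
\item \(\phi\) lifts to an automorphism \(\psi\) of \(Y\);
\item \(\psi^m(\tilde D) \cap \psi^n(\tilde D) = \emptyset\) whenever \(m \neq n\);
\item \(f \circ \psi = \tau \circ f\) for some surjective morphism \(f : Y \to C\) to a smooth projective curve and some automorphism \(\tau\) of \(C\).
\end{enumerate}
In addition, \(H^0(D,N_{D/X}) \neq 0\), and \(D\) belongs to a positive-dimensional family of divisors on \(X\).
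\end{restatable}

In \cite{LL}, the conclusions are obtained for an iterate of \(\phi\). We derive Theorem~\ref{main} from the following statement, in which the characteristic plays no role.

\begin{restatable}{theorem}{thmpencil}
\label{pencil}
Let \(X\), \(\phi\) and \(D\) be as in Theorem~\ref{main}, but with \(k\) of any characteristic. Then there are a smooth projective curve \(C\), an automorphism \(\tau\) of \(C\), a point \(c \in C\), and a dominant rational map \(f_0 : X \dashrightarrow C\) such that:
\begin{enumerate}
\item \(f_0 \circ \phi = \tau \circ f_0\);
\item if \(\Gamma \subset X \times C\) is the closure of the graph of \(f_0\), then for every \(n \in \Z\) the scheme-theoretic fiber of \(\Gamma\) over \(\tau^n(c)\) is \(D_n\).
\end{enumerate}
\end{restatable}

The proof in \cite{LL}, which is the only earlier one we know of, has four stages. The \(p\)-adic method of Bell--Ghioca--Tucker \cite{BGT} and Poonen \cite{Poonen} is first extended to non-reduced subschemes, with a uniform bound on the periods. This bounds the tangency of \(D\) with \(D_n\) along an invariant subvariety of codimension two. An induction on blow-ups, which must also deal with the singularities of \(D\), then separates the \(D_n\). Finally, the theorem of Bogomolov--Pirutka--Silberstein \cite{BPS} on disjoint divisors, which extends work of Totaro \cite{Totaro} and Pereira \cite{Pereira}, supplies the fibration. None of these stages is needed here. The dynamical Mordell--Lang and local separation theorems of \cite{LL} are of independent interest, and we do not reprove them. Seigal and Yakovenko \cite{SY} have given a proof of Arnol'd's bound on multiplicities at a fixed point that avoids the Skolem--Mahler--Lech theorem, but we use no bound of that kind either.

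The ingredients of our argument have well-known sources. Functions whose divisors are supported on a given infinite family of hypersurfaces are a standard tool in the study of invariant hypersurfaces; see Bell--Moosa--Topaz \cite{BMT} and the work of Cantat and others discussed there. Lemma~\ref{constant} is the usual argument that units modulo constants form a finitely generated group. The dimension estimate in Lemma~\ref{pigeonhole} is the elementary part of the theorem of Bergman \cite{Bergman} and Bieri--Groves \cite{BG} on tropical varieties. Comparing the number of functions with the product of the dimension and the number of places is the idea of Runge's method, as in Levin's higher-dimensional version \cite[Theorem 4]{Levin}. Our contribution is the observation that these suffice for Theorem~\ref{main}.

\section{Some examples}
\label{examples}

Nothing in this section is used in the proofs. Suppose that \(X\) is a surface, and that \(D\) has just two branches through points of \(V(D)\). Then the normalization of each \(D_m\) has two marked points \(P_m\) and \(Q_m\), away from which it meets no other \(D_n\). If \(g\) is a rational function whose zeros and poles lie on curves \(D_n\) with \(n \neq m\), then its restriction to \(D_m\) has divisor \(a(P_m - Q_m)\) for some integer \(a\). We would like to have \(a=0\), but a priori \(a\) could grow with \(m\).

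Imagine that three such functions, no two of them proportional, satisfy \(g_1+g_2+g_3=0\). However large their orders at \(P_m\) may be, two of those orders must agree. So one of the three ratios \(g_i/g_j\) is constant on \(D_m\), and a single ratio is constant on infinitely many \(D_m\). In general there is no linear relation, but any three functions on a surface satisfy a polynomial relation, and this serves equally well.

\begin{example}
In characteristic zero, let \(\phi\) act on \(\P^2\) by \((x,y) \mapsto (x,2y)\) in affine coordinates, and let \(D\) be the cubic \(y^2=x^3\). Then \(D_n\) is the cubic \(y^2 = 4^n x^3\). The set \(V(D)\) consists of the cusp and the point at infinity, with one branch at each. Theorem~\ref{pencil} holds with \(f_0 = y^2/x^3\), \(\tau(t)=4t\) and \(c=1\).
\end{example}

\begin{example}
If \(k\) is countable, there is an infinite family of pairwise disjoint irreducible curves in \(\A^2\) of unbounded degree \cite[Theorem 1.2 and its proof]{BPS}. The closure of each one in \(\P^2\) meets the union of the others in a finite set, and yet these curves do not belong to a pencil. What the automorphism adds in our situation is that the number of marked points is the same on every \(D_m\).
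\end{example}

\section{Monomials of order zero}
\label{monomials}

Let \(K\) be a field of transcendence degree \(d\) over \(k\), and let \(g_1,\ldots,g_\ell \in K^*\). Write \(R = k[g_1^{\pm 1},\ldots,g_\ell^{\pm 1}] \subset K\), and \(g^e = g_1^{e_1} \cdots g_\ell^{e_\ell}\) for \(e \in \Z^\ell\).

\begin{definition}
An \emph{order function} on \(R\) is a map \(v = w \circ \rho : R^* \to \Z\), where \(\rho : R \to F\) is a \(k\)-algebra homomorphism to a field and \(w\) is a discrete valuation of \(F\) that is trivial on \(k\).
\end{definition}

If \(r < \ell\), linear algebra gives a nontrivial monomial on which \(r\) given order functions vanish. The next lemma says that for larger \(\ell\) it can be taken from a finite list fixed in advance.

\begin{lemma}
\label{pigeonhole}
Let \(r \geq 0\) be an integer with \(\ell > rd\). There is a finite set \(E \subset \Z^\ell \setminus \set{0}\) such that, for any order functions \(v_1,\ldots,v_r\) on \(R\), some \(e \in E\) satisfies
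\[
v_1(g^e) = \cdots = v_r(g^e) = 0.
\]
\end{lemma}

\begin{proof}
For each subset \(I \subset \set{1,\ldots,\ell}\) of size \(d+1\), the elements \(g_i\) with \(i \in I\) are algebraically dependent over \(k\). Fix a relation
\begin{equation}
\label{relation}
\sum_{a \in A_I} \lambda_{I,a}\, g^a = 0, \qquad \lambda_{I,a} \in k^*,
\end{equation}
where \(A_I \subset \Z^\ell\) is a finite nonempty set of vectors supported on \(I\). Let \(\Delta\) be the finite set of all differences \(a-b\) of two distinct elements of the same \(A_I\).

For an order function \(v = w \circ \rho\), let \(W_v \subset \Q^\ell\) be the span of \(\set{\delta \in \Delta : v(g^\delta)=0}\). Applying \(\rho\) to \eqref{relation} gives a vanishing sum of nonzero elements of a field, so two of its terms have the same valuation. Hence \(W_v\) contains a nonzero vector supported on \(I\), for every \(I\). In other words, any \(d+1\) of the standard basis vectors become linearly dependent in \(\Q^\ell/W_v\). These vectors span the quotient, so \(W_v\) has codimension at most \(d\).

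Since \(\ell > rd\), it follows that \(W_{v_1} \cap \cdots \cap W_{v_r} \neq 0\) for any \(v_1,\ldots,v_r\). Each \(W_v\) is spanned by a subset of \(\Delta\), so only finitely many subspaces arise as such intersections. Choose a nonzero integer vector in each of them, and let \(E\) be the set of these vectors. As the linear form \(e \mapsto v(g^e)\) vanishes on \(W_v\), this set has the required property.
\end{proof}

\section{Functions constant on the iterates of a divisor}
\label{functions}

In this section \(X\), \(\phi\) and \(D\) are as in Theorem~\ref{pencil}, and we write \(K = k(X)\) and \(d = \dim X\). The divisors \(D_n\) are distinct, since otherwise \(V(D) = D\). Let \(G \subset K^*\) be the group of functions whose divisors are supported on \(\bigcup_n D_n\).

Let \(Z \subsetneq D\) be the closure of \(V(D)\), and put \(Z_m = \phi^m(Z)\), so that
\begin{equation}
\label{meet}
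D_m \cap D_n \subset Z_m \subsetneq D_m \qquad (n \neq m).
\end{equation}
On the normalization of \(D_m\), finitely many prime divisors are contained in the preimage of \(Z_m\). We call the corresponding valuations of \(k(D_m)\) the \emph{boundary valuations} of \(D_m\). Their number \(s \geq 0\) does not depend on \(m\), because \(\phi^m\) identifies \((D,Z)\) with \((D_m,Z_m)\).

\begin{lemma}
\label{constant}
Let \(h \in G\), and suppose that \(D_m\) is not a component of \(\divi(h)\). If all the boundary valuations of \(D_m\) vanish on \(h|_{D_m}\), then \(h|_{D_m}\) is constant.
\end{lemma}

\begin{proof}
The function \(h\) is a unit away from the support of its divisor, so by \eqref{meet} it restricts to a unit on \(D_m \setminus Z_m\). The hypothesis then says that \(h|_{D_m}\) has no zeros or poles on the normalization of \(D_m\). This is a normal projective variety, so \(h|_{D_m}\) is constant.
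\end{proof}

To see that \(G\) is large, we use two classical facts. The N\'eron--Severi group \(\NS(X) = \Pic(X)/\Pic^0(X)\) is finitely generated \cite[XIII, 5.1]{SGA6}, and the endomorphism ring of an abelian variety is a finitely generated \(\Z\)-module \cite[\S 19, Theorem 3]{Mumford}.

\begin{lemma}
\label{many}
There are \(g_1, g_2, \ldots \in G\) whose divisors are linearly independent over \(\Z\).
\end{lemma}

\begin{proof}
By the facts just recalled, there are nonzero polynomials \(P_1, P_2 \in \Z[t]\) such that \(P_1(\phi_*)\) vanishes on \(\NS(X)\) and \(P_2(\phi_*)\) vanishes on the abelian variety \(\Pic^0(X)_{\mathrm{red}}\). With \(P = P_2P_1\), the operator \(P(\phi_*)\) vanishes on \(\Pic(X)\). So for each \(i\) the divisor \(\phi_*^i P(\phi_*) D\) is the divisor of a function \(g_i \in G\). Under the identification of \(\bigoplus_n \Z D_n\) with \(\Z[t^{\pm 1}]\) that sends \(D_n\) to \(t^n\), these divisors correspond to the linearly independent elements \(t^iP(t)\).
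\end{proof}

We now apply Lemma~\ref{pigeonhole} to two consecutive iterates at a time. Using two is what will make the fibration equivariant.

\begin{proposition}
\label{key}
There are a nonconstant \(h \in K\) and an infinite set \(M \subset \Z\) such that \(h\) and \(h \circ \phi\) both restrict to nonzero constants on \(D_m\) for all \(m \in M\). The functions \(h\) and \(h \circ \phi\) are algebraically dependent over \(k\).
\end{proposition}

\begin{proof}
Let \(\ell = 2sd+1\). Take \(g_1,\ldots,g_\ell\) from Lemma~\ref{many}, and let \(E\) be the finite set given by Lemma~\ref{pigeonhole} for \(r = 2s\).

For all large \(m\), neither \(D_m\) nor \(D_{m+1}\) is a component of any of \(\divi(g_1),\ldots,\divi(g_\ell)\). Restriction then defines homomorphisms \(R \to k(D_m)\) and \(R \to k(D_{m+1})\). Composing them with the boundary valuations gives \(2s\) order functions on \(R\), and all of these vanish on \(g^e\) for some \(e \in E\). By Lemma~\ref{constant}, \(g^e\) is constant on \(D_m\) and on \(D_{m+1}\).

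Since \(E\) is finite, the same \(e\) occurs for all \(m\) in an infinite set \(M\). Put \(h = g^e\). It is nonconstant, because \(\divi(h) = \sum e_i \divi(g_i) \neq 0\). For \(m \in M\) it is constant on \(D_m\) and on \(\phi(D_m)\), which proves the first assertion.

Suppose that \(h\) and \(h \circ \phi\) are algebraically independent. They then define a dominant morphism \(U \to \A^2\) on a dense open set \(U \subset X\). After shrinking \(U\), all of its nonempty fibers have dimension \(d-2\). But \(U\) meets \(D_m\) for all but finitely many \(m\), and for such \(m \in M\) the set \(D_m \cap U\) has dimension \(d-1\) and lies in one fiber. This is a contradiction.
\end{proof}

\section{Global separation by an invariant pencil}
\label{separation}

What remains is to pass from the function \(h\) to a curve. We use the following standard form of Bertini's theorem.

\begin{lemma}
\label{bertini}
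Let \(\Gamma \to C\) be a dominant morphism from a variety to a smooth curve. If \(L = k(C)\) is algebraically closed in \(K = k(\Gamma)\), then the fibers over all but finitely many points of \(C\) are integral.
\end{lemma}

\begin{proof}
The extension \(K/L\) is separable. This needs proof only in characteristic \(p>0\). There \([L:L^p]=p\), so \(L^{1/p} = L(u^{1/p})\) for any \(u \in L \setminus L^p\). By hypothesis \(u\) is not a \(p\)th power in \(K\), so \(K \otimes_L L^{1/p}\) is a field, and Mac Lane's criterion applies. Thus \(K/L\) is a regular extension, and the generic fiber is geometrically integral. The set of points with geometrically integral fiber is constructible \cite[9.7.7]{EGA}, and the lemma follows.
\end{proof}

\thmpencil*

\begin{proof}
Take \(h\) and \(M\) from Proposition~\ref{key}, and let \(L\) be the algebraic closure of \(k(h)\) in \(K = k(X)\). Then \(\phi^*L\) is the algebraic closure of \(k(h \circ \phi)\) in \(K\). The functions \(h\) and \(h \circ \phi\) are nonconstant and algebraically dependent, so \(\phi^*L = L\). The field \(L\) is finitely generated of transcendence degree one over \(k\), and hence is the function field of a smooth projective curve \(C\). The inclusion \(L \subset K\) and the automorphism \(\phi^*|_L\) define \(f_0\) and \(\tau\) satisfying (1).

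The closure \(\Gamma\) of the graph is a prime divisor on the smooth variety \(X \times C\), and it dominates \(C\). It is therefore flat over \(C\), and its fibers \(\Gamma_b\), for \(b \in C\), are effective Cartier divisors on \(X\). By (1) it is invariant under \(\phi \times \tau\), so that
\begin{equation}
\label{shift}
\phi(\Gamma_b) = \Gamma_{\tau(b)}.
\end{equation}

Let \(m \in M\). The map \(f_0\) is defined at the generic point of \(D_m\), since \(X\) is smooth and \(C\) is projective. The function \(h\) is the composite of \(f_0\) with a finite map \(C \to \P^1\), and it is constant on \(D_m\). So \(f_0\) contracts \(D_m\) to a point \(b_m\), and \(D_m \subset \Gamma_{b_m}\). A fiber has only finitely many components, so infinitely many distinct points \(b_m\) occur. By Lemma~\ref{bertini} we can choose \(m \in M\) with \(\Gamma_{b_m}\) integral, and then \(\Gamma_{b_m} = D_m\) as schemes. Now \eqref{shift} gives (2) with \(c = \tau^{-m}(b_m)\).
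\end{proof}

Characteristic zero is needed only for the last step, where we use functorial resolution of singularities: every variety \(\Gamma\) admits a projective birational morphism \(Y \to \Gamma\), with \(Y\) smooth, such that all automorphisms of \(\Gamma\) lift to \(Y\) \cite[3.4.1 and Theorem 3.36]{KollarRes}.

\thmmain*

\begin{proof}
Apply Theorem~\ref{pencil}, and let \(Y \to \Gamma\) be a functorial resolution. Let \(\pi : Y \to X\) and \(f : Y \to C\) be its composites with the two projections, and let \(\psi\) be the lift of \((\phi \times \tau)|_\Gamma\). Then \(\pi\) is projective and birational, and (1), (2) and (4) hold.

We have \(f = f_0 \circ \pi\) as rational maps, and \(f_0\) contracts \(D\) to \(c\). Hence \(f(\tilde D) = \set{c}\), and \(\psi^n(\tilde D)\) lies in the fiber of \(f\) over \(\tau^n(c)\). The points \(\tau^n(c)\) are distinct because the divisors \(\Gamma_{\tau^n(c)} = D_n\) are distinct. This proves (3).

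Finally, the flat family \(\Gamma\) defines a morphism \(C \to \Hilb(X)\) that sends \(\tau^n(c)\) to \([D_n]\). Its image is a curve through \([D]\), so \(D\) moves in a positive-dimensional family. In particular the Zariski tangent space of \(\Hilb(X)\) at \([D]\) is nonzero, and this space is \(H^0(D,N_{D/X})\) \cite[I.2.8]{KollarRat}.
\end{proof}

\begin{remark}
The supplement in \cite[Corollary 5.4]{LL} also follows: if \(V(D) \neq \emptyset\), then \(D\) is linearly equivalent to a \(\phi\)-invariant divisor. Indeed, a rational map from a smooth variety to a smooth projective curve of positive genus is a morphism. If \(C\) had positive genus, the \(D_n\) would thus be distinct fibers of a morphism, and \(V(D)\) would be empty. So \(C \cong \P^1\), and \(\tau\) has a fixed point \(b\). The divisor \(\Gamma_b\) is linearly equivalent to \(\Gamma_c = D\), and it is invariant by \eqref{shift}.
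\end{remark}

\end{document}
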